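\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\defi}[1]{\textsf{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\bP}{\mathbb P}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fs}{\mathfrak s}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hilb}{Hilb}
\newcommand{\HH}{{\rm H}}

\begin{document}

\title{Deformations of Cox rings of del Pezzo surfaces}
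\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all infinitesimal deformations of the Cox ring of a del Pezzo surface, in every characteristic. Each graded piece of the cotangent module $T^1$ is computed from the Zariski decomposition of its degree, and the whole module is generated by the Kodaira--Spencer classes of the surface. For surfaces of degree at most four we deduce a converse to the description of Cox rings by equations: the projective varieties they define fill a smooth open subset of the Hilbert scheme. We also show that the Cox ring, with no grading specified, determines the surface.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of arbitrary characteristic, and a del Pezzo surface $X$ over $k$ of degree $d=K_X^2$. The \defi{Cox ring}
\[
\Cox(X)=\bigoplus_{D\in\Pic(X)}\HH^0\big(X,\cO_X(D)\big)
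\]
is the ring of functions on the universal torsor of $X$. Colliot-Th\'el\`ene and Sansuc used these torsors to study rational points~\cite{CTS}, and their equations continue to have arithmetic consequences. For instance, Tschinkel and Zhang recently used them to prove that, in characteristic zero, a universal torsor over a quartic del Pezzo surface is rational once it has a rational point~\cite{TZ}.

Suppose that $d\leq 5$. Batyrev and Popov showed that $\Cox(X)$ is generated by its elements of anticanonical degree one~\cite{BP}. These form a vector space of dimension $n=10,16,27,56,242$ for $d=5,4,3,2,1$, so there is a projective variety
\[
V_X:=\Proj\Cox(X)\subset\bP^{n-1}.
\]
They conjectured that its ideal is generated by quadrics. This was established in a series of papers~\cite{STV,LV,SX,TVV}; the last of these treats degree one, under a genericity assumption in characteristic two. Hilbert functions and some further syzygies were computed by Park and Won~\cite{PW}.

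These results pass from a surface to a system of equations. We study the opposite direction: if the equations of $V_X$ are varied in a flat family, do they still come from a surface? For $d=5$ the variety $V_X$ is the Grassmannian $Gr(2,5)$, whose cone is rigid. For $d\leq4$ it is singular and has moduli. It contains the universal torsor modulo scalars, and $X$ is recovered by taking a torus quotient. However, nothing obliges a deformation of $V_X$ to keep the action of the torus. Our first theorem says that it always does.

\begin{theorem}\label{T:main}
Let $1\leq d\leq4$. The subschemes of $\bP^{n-1}$ that are projectively equivalent to $V_X$, for some del Pezzo surface $X$ of degree $d$, form an open subset of the Hilbert scheme of $\bP^{n-1}$. This open subscheme is smooth and irreducible of dimension $n^2-d$. Moreover, two such surfaces are isomorphic if and only if their Cox rings are isomorphic as ungraded $k$-algebras.
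\end{theorem}

Behind this is a computation of the module $T^1(\Cox(X))$ of first-order deformations, in every Picard degree. Recall that an effective class $D$ on $X$ has a Zariski decomposition
\begin{equation}\label{E:zariski}
D=\pi^*P+a_1E_1+\dots+a_sE_s,\qquad a_i>0,\quad s\geq0,
\end{equation}
where $\pi\colon X\to Y$ contracts the disjoint exceptional curves $E_1,\dots,E_s$ and $P$ is a nef class on the del Pezzo surface $Y$.

\begin{theorem}\label{T:T1}
Let $X$ be a del Pezzo surface, let $R=\Cox(X)$, and let $D\in\Pic(X)$.
\begin{enumerate}
\item The $R$-module $T^1(R)$ is generated by $T^1(R)_0\cong\HH^1(X,T_X)$. In particular, $T^1(R)_D=0$ if $D$ is not effective.
\item If $D$ is effective, with Zariski decomposition~\eqref{E:zariski}, then
\[
T^1(R)_D\cong\HH^1\big(Y,T_Y(P)\big).
\]
\end{enumerate}
\end{theorem}

For $d\leq3$ the space $T^1(R)$ has infinite dimension, so there are many deformations that respect no grading. They can nevertheless all be written down. Let $t=(t_1,\dots,t_m)$ be the parameters of a miniversal deformation of $X$, and let $f_1(t,x),\dots,f_l(t,x)$ be equations for the Cox ring of this family in the generators $x$ (see \S\ref{S:higher}).

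\begin{theorem}\label{T:all}
Let $A$ be an Artinian local ring with maximal ideal $\fm_A$ and residue field $k$. For all polynomials $\phi_1,\dots,\phi_m\in\fm_A[x]$, the algebra
\[
R_\phi:=A[x]\big/\big(f_1(\phi(x),x),\dots,f_l(\phi(x),x)\big)
\]
is a flat deformation of $\Cox(X)$ over $A$, and every flat deformation is isomorphic to one of these. In particular, $\Cox(X)$ is unobstructed. A deformation that preserves the anticanonical grading is the Cox ring of a deformation of $X$ over $A$.
\end{theorem}

In other words, the only way to deform the ring is to let the moduli of the surface depend on the point of $\Spec\Cox(X)$. The ring $A$ need not contain a field.

\begin{remark}
Since $T_Y(P)\cong\Omega^1_Y(P-K_Y)$, the groups in Theorem~\ref{T:T1} measure the failure of Bott vanishing on the contractions of $X$. Totaro showed that a del Pezzo surface satisfies Bott vanishing exactly when its degree is at least five~\cite{To}.
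\end{remark}

Several earlier results concern Cox rings of del Pezzo surfaces in families or inside larger varieties. Sturmfels and Xu constructed toric degenerations of them~\cite{SX}, and Derenthal~\cite{De} and Serganova and Skorobogatov~\cite{SS} embedded universal torsors in cones over homogeneous spaces. Christophersen and Kleppe compared, in a general setting, deformations of a quotient with \emph{invariant} deformations of a ring~\cite{CK}; in our notation such comparisons concern the single degree $D=0$. The new content of Theorem~\ref{T:T1} lies in the other degrees.

To prove it we follow Schlessinger's approach to cones~\cite{Sch} and embed $T^1(R)$ in the cohomology of the tangent sheaf of a large open set, here the universal torsor. Nef degrees are then reached from degree zero by adding curves of genus at most one. For the other degrees, the key observation is that multiplication by the equation of an exceptional curve $E$ is injective in every degree that is negative on $E$. This lets us invert that equation, which amounts to contracting $E$; induction by such localizations goes back to~\cite{BP,Po}. We do not use the quadratic generation of the ideal, so no surfaces are excluded in characteristic two.

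\begin{remark}
Our results do not describe the boundary of the open set in Theorem~\ref{T:main}. They also leave open two larger problems about these rings: the determination of all their Betti numbers for $d\leq3$, and the rationality of universal torsors over cubic surfaces.
\end{remark}

In \S\ref{S:notation} we set up notation and relate $T^1$ to cohomology on $X$. The two cohomological lemmas are proved in \S\ref{S:fields}, and Theorem~\ref{T:T1} follows in \S\ref{S:T1}. In \S\ref{S:higher} we prove Theorem~\ref{T:all}. In \S\ref{S:der} we recover the torus, and then the surface, from the ring. In \S\ref{S:hilb} we prove Theorem~\ref{T:main} and collect the numerical data.

\section{Notation and background on Cox rings}\label{S:notation}

\subsection{Picard groups and Cox rings}
Throughout, $X$ is a del Pezzo surface of degree $d$ and $R=\Cox(X)$, with multiplication defined by a choice of line bundles forming a basis of $\Pic(X)$. This is a finitely generated normal domain~\cite{BP,ADHL}. We put $\deg D=-K_X\cdot D$. If $M$ is a $\Pic(X)$-graded module, then $M_D$ is its piece of degree $D$, and
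\[
M_{[j]}:=\bigoplus_{\deg D=j}M_D .
\]
Thus $R_{[0]}=k$, and $R_{[j]}=0$ for $j<0$.

We use the following standard facts; see~\cite{Ma} and~\cite[\S\S2--3]{TVV}. If $d\geq6$, then $X$ is toric and $R$ is a polynomial ring. If $d\leq7$, then a class is nef exactly when it is non-negative on all exceptional curves. If $d\leq5$, then $\HH^0(X,T_X)=0$ and $h^1(X,T_X)=10-2d$, and the classes fixed by the Weyl group are the multiples of $K_X$. For every $d$ we have $\HH^2(X,T_X)=0$. A \defi{conic} is the class of a fiber of a conic bundle $X\to\bP^1$.

For an exceptional curve $E$, let $x_E\in R_E$ be its equation. Let $\pi\colon X\to X'$ contract $E$, and put $R'=\Cox(X')$. Every class on $X$ is uniquely of the form $\pi^*D'+aE$. Sections of a line bundle on $X'$ extend across the point $\pi(E)$, and therefore
\begin{equation}\label{E:loc}
R[x_E^{-1}]=R'[x_E,x_E^{-1}],\qquad
R_{\pi^*D'+aE}=x_E^a\,R'_{D'}\quad\text{for }a\geq0.
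\end{equation}

Write $R=k[x]/I$, where $x=(x_1,\dots,x_n)$ is a minimal system of homogeneous generators, of degrees $G_1,\dots,G_n$. Each generator defines an integral curve, so each $G_i$ is nef or is the class of an exceptional curve.

\subsection{First-order deformations}
The module $T^1(R)$ is defined by the exact sequence of $\Pic(X)$-graded $R$-modules
\begin{equation}\label{E:T1}
0\to\Der_k(R)\to\Der_k(k[x],R)\to\Hom_{k[x]}(I,R)\to T^1(R)\to0,
\end{equation}
where a map has degree $D$ if it raises degrees by $D$. It is independent of the presentation and classifies first-order deformations of $R$. Its formation commutes with localization and with adjoining variables; see~\cite[\S\S3--5]{HaD}.

\subsection{The universal torsor}
Let $S$ be the torus with character group $\Pic(X)$, and let $\fs$ be its Lie algebra. Let $\cT\subset\Spec R$ be the open set on which some element of $R_{-jK_X}$, with $j>0$, is non-zero. Then $q\colon\cT\to X$ is an $S$-torsor with $q_*\cO_\cT=\bigoplus_D\cO_X(D)$; see~\cite[\S1.6]{ADHL}. The $S$-invariant vector fields on $\cT$ form a vector bundle $\cE$ on $X$, and we have
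\begin{equation}\label{E:atiyah}
0\to\fs\otimes\cO_X\to\cE\to T_X\to0,\qquad q_*T_\cT=\bigoplus_D\cE(D).
\end{equation}

\begin{lemma}\label{L:embed}
For each $D$ we have $\Der_k(R)_D=\HH^0(X,\cE(D))$, and there is an exact sequence
\[
0\to T^1(R)_D\to\HH^1\big(X,\cE(D)\big)\to\bigoplus_{i=1}^n\HH^1\big(X,\cO_X(D+G_i)\big).
\]
These sequences are compatible with multiplication by homogeneous elements of $R$.
\end{lemma}

\begin{proof}
The variety $\cT$ is smooth and locally closed in $\mathbb A^n=\Spec k[x]$, so there is an $S$-equivariant exact sequence
\[
0\to T_\cT\to T_{\mathbb A^n}|_\cT\to N_{\cT/\mathbb A^n}\to0 .
\]
Since $\HH^0(\cT,\cO_\cT)=R$, the sections of the middle term are $\Der_k(k[x],R)$. For the same reason, using a finite presentation of $I$, the sections of the last term are $\Hom_{k[x]}(I,R)$. Comparing the long exact cohomology sequence with~\eqref{E:T1} identifies $\Der_k(R)$ with $\HH^0(\cT,T_\cT)$, and $T^1(R)$ with the kernel of $\HH^1(\cT,T_\cT)\to\HH^1(\cT,T_{\mathbb A^n}|_\cT)$. Now push forward along the affine morphism $q$ and take the pieces of degree $D$.
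\end{proof}

Up to a sign, which we ignore, the first map of the lemma restricts a deformation of $\Spec R$ to $\cT$. In degree zero, composing it with $\cE\to T_X$ gives a map
\[
\kappa\colon T^1(R)_0\to\HH^1(X,T_X).
\]
An element $\xi\in T^1(R)_0$ is an $S$-equivariant deformation of $\Spec R$, and $\kappa(\xi)$ is the deformation of $X$ obtained by restricting it to $\cT$ and dividing by $S$.

\section{Twisted vector fields}\label{S:fields}

We first treat nef twists, for which we need curves of small genus.

\begin{lemma}\label{L:curves}
Every nef class on $X$ is a sum of nef classes of smooth connected curves of genus at most one.
\end{lemma}

\begin{proof}
By~\cite[Corollary~3.3]{TVV}, a nef class is a sum of conics and of classes $\pi^*A_Y$, where $\pi\colon X\to Y$ is a birational morphism to a del Pezzo surface and $A_Y$ is the smallest ample class on $Y$. A general fiber of a conic bundle is smooth and rational. The system $|A_Y|$ has no base points unless $Y$ has degree one, and then $Y=X$. So it is enough to find a smooth member of $|A_Y|$ of genus at most one. If $Y$ has degree at least eight, then the general member is a smooth rational curve.

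Otherwise $A_Y=-K_Y$. Blowing up general points, we may assume that $Y$ has degree one; a smooth anticanonical curve meets each exceptional curve once, so it stays smooth when these points are blown down again. Blowing up the base point of $|{-K_Y}|$ gives a genus one fibration with a section and with integral fibers, on a surface of Picard number ten. If no fiber were smooth, then the fibration would be quasi-elliptic. Its Mordell--Weil group would be torsion, and the Shioda--Tate formula would give Picard number two.
\end{proof}

\begin{lemma}\label{L:nef}
Let $P$ be a nef class on $X$. Then $\HH^1(X,\cO_X(P))=\HH^2(X,\cO_X(P))=0$, and there is $s\in R_P$ such that multiplication by $s$ is a surjection
\[
\HH^1(X,T_X)\longrightarrow\HH^1\big(X,T_X(P)\big).
\]
\end{lemma}

\begin{proof}
We use induction on $\deg P$, the case $P=0$ being clear. By Lemma~\ref{L:curves} we can write $P=M+C$, where $M$ is nef and $C$ is a smooth nef curve of genus $g\leq1$. Adjunction gives
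\[
P\cdot C\geq C^2=2g-2+\deg C>2g-2 .
\]
Both $T_C$ and $\cO_C(C)$ have non-negative degree on $C$. Hence $\cO_C(P)$, $T_C(P)$ and $\cO_C(C+P)$ have no first cohomology. The same is then true of $T_X(P)|_C$, which is an extension of the third of these by the second. The lemma follows from the cohomology of
\[
0\to\cO_X(M)\to\cO_X(P)\to\cO_C(P)\to0
\]
and of its tensor product with $T_X$.
\end{proof}

For the other twists we use that the extension~\eqref{E:atiyah} does not split along rational curves.

\begin{lemma}\label{L:connection}
Let $C\subset X$ be a smooth rational curve, and suppose that $L\cdot C=1$ for some $L\in\Pic(X)$. Then the inclusion $T_C\to T_X|_C$ does not lift to $\cE|_C$.
\end{lemma}

\begin{proof}
A lift is a connection on the torsor $\cT|_C$, and it induces a connection on $\cO_X(L)|_C\cong\cO_{\bP^1}(1)$. The obstruction to such a connection is the class of $dz/z$ in $\HH^1(\bP^1,\Omega^1_{\bP^1})$, which is non-zero in every characteristic.
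\end{proof}

\begin{lemma}\label{L:inject}
Let $E$ be an exceptional curve, and let $D$ be a class with $D\cdot E<0$. Then multiplication by $x_E$ is an injection $T^1(R)_D\to T^1(R)_{D+E}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:embed} and the sequence
\[
0\to\cE(D)\to\cE(D+E)\to\cE(D+E)|_E\to0,
\]
it suffices to show that the last sheaf has no sections. It equals $\cE|_E\otimes\cO_{\bP^1}(-a)$, where $a=1-D\cdot E\geq2$. Suppose that $\sigma\colon\cO_{\bP^1}(a)\to\cE|_E$ is non-zero. It cannot factor through the trivial bundle $\fs\otimes\cO_E$, so it induces a non-zero map to $T_X|_E$. The normal bundle of $E$ has degree $-1$, so this map lands in $T_E\cong\cO_{\bP^1}(2)$. Thus $a=2$, and $\sigma$ is a lift of $T_E$ to $\cE|_E$. Since $-K_X\cdot E=1$, this contradicts Lemma~\ref{L:connection}.
\end{proof}

\section{The module of first-order deformations}\label{S:T1}

\subsection{Nef degrees}

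\begin{prop}\label{P:nef}
If $P$ is nef, then the natural map $T^1(R)_P\to\HH^1(X,T_X(P))$ is an isomorphism, and $T^1(R)_P=R_P\cdot T^1(R)_0$. In particular, $\kappa$ is an isomorphism.
\end{prop}

\begin{proof}
By~\eqref{E:atiyah} and the vanishing in Lemma~\ref{L:nef}, we have $\HH^1(X,\cE(P))\cong\HH^1(X,T_X(P))$. The map in question is therefore injective, by Lemma~\ref{L:embed}.

Each group $\HH^1(X,\cO_X(G_i))$ vanishes. For nef $G_i$ this is Lemma~\ref{L:nef}. For an exceptional curve $E$ it follows from $\HH^1(X,\cO_X)=0$ and $\cO_E(E)\cong\cO_{\bP^1}(-1)$. So Lemma~\ref{L:embed} shows that $\kappa$ is bijective. If $s\in R_P$ is as in Lemma~\ref{L:nef}, then the subspace $s\cdot T^1(R)_0$ of $T^1(R)_P$ already maps onto $\HH^1(X,T_X(P))$. This proves both claims.
\end{proof}

\subsection{Contracting an exceptional curve}
Let $\pi\colon X\to X'$ contract an exceptional curve $E$, and let $R'=\Cox(X')$. By~\eqref{E:loc}, localization at $x_E$ is a graded map
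\[
\lambda\colon T^1(R)\longrightarrow T^1(R)[x_E^{-1}]=\bigoplus_{a\in\mathbb Z}x_E^a\,T^1(R').
\]

\begin{lemma}\label{L:onto}
The map $\lambda\colon T^1(R)_0\to T^1(R')_0$ is surjective.
\end{lemma}

\begin{proof}
Let $U=X\setminus E=X'\setminus\pi(E)$, and let $\kappa'$ be the analogue of $\kappa$ for $X'$. The isomorphism~\eqref{E:loc} identifies $\cT|_U$ with the product of $\mathbb G_m$ and the restriction to $U$ of the universal torsor of $X'$. Hence $\xi\in T^1(R)_0$ and $\lambda(\xi)$ induce the same deformation of $U$; that is,
\[
\kappa(\xi)|_U=\kappa'(\lambda(\xi))|_U .
\]

Let $\xi'\in T^1(R')_0$. The inclusion $\pi_*T_X\subset T_{X'}$ has cokernel supported at a point, so $\kappa'(\xi')$ lifts to $\HH^1(X',\pi_*T_X)\subset\HH^1(X,T_X)$. Since $\kappa$ is surjective, there is $\xi\in T^1(R)_0$ with $\kappa(\xi)|_U=\kappa'(\xi')|_U$. The restriction $\HH^1(X',T_{X'})\to\HH^1(U,T_U)$ is injective, because $T_{X'}$ has depth two at $\pi(E)$. As $\kappa'$ is injective too, we get $\lambda(\xi)=\xi'$.
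\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:T1}]
The isomorphism $T^1(R)_0\cong\HH^1(X,T_X)$ is part of Proposition~\ref{P:nef}. We prove (2) and the equality
\begin{equation}\label{E:gen}
T^1(R)_D=R_D\cdot T^1(R)_0
\end{equation}
together, by induction on the Picard number of $X$.

Suppose first that $D\cdot E\geq0$ for every exceptional curve $E$. If $D$ is nef, then Proposition~\ref{P:nef} applies. Otherwise $d\geq8$ and $D$ is not effective; then $R$ is a polynomial ring, so $T^1(R)=0$.

Suppose now that $D\cdot E=-a<0$ for an exceptional curve $E$. With the notation above, $D=\pi^*D'+aE$. Each of the classes $D+jE$, with $j\geq0$, is negative on $E$. By Lemma~\ref{L:inject}, no non-zero element of $T^1(R)_D$ is killed by a power of $x_E$. So
\begin{equation}\label{E:lambda}
\lambda\colon T^1(R)_D\longrightarrow x_E^a\,T^1(R')_{D'}
\end{equation}
is injective. On the other hand, \eqref{E:loc}, Lemma~\ref{L:onto} and the inductive hypothesis give
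\[
\lambda\big(R_D\cdot T^1(R)_0\big)=x_E^a\,R'_{D'}\cdot T^1(R')_0=x_E^a\,T^1(R')_{D'} .
\]
This proves~\eqref{E:gen}, and shows that~\eqref{E:lambda} is an isomorphism. If $D$ is effective, then so is $D'$, and the Zariski decompositions of $D$ and $D'$ produce the same pair $(Y,P)$. Hence (2) for $D$ follows from (2) for $D'$.
\end{proof}

\section{Deformations of higher order}\label{S:higher}

Let $B$ be a Noetherian local ring with residue field $k$, and let $\cX$ be a smooth projective $B$-scheme with special fiber $X$. Suppose that the chosen basis of $\Pic(X)$ is lifted to line bundles on $\cX$. Their tensor products $\cO_\cX(D)$ define the \defi{Cox ring of the family},
\[
\cR=\bigoplus_D\HH^0\big(\cX,\cO_\cX(D)\big).
\]

\begin{lemma}\label{L:flat}
Each $\cR_D$ is a free $B$-module, and its formation commutes with base change. In particular, $\cR\otimes_Bk=R$.
\end{lemma}

\begin{proof}
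We saw that $\HH^1(X,\cO_X(G_i))=0$, so each generator $x_i$ lifts to $\cR$. Hence $\cR_D\to R_D$ is surjective for every $D$. The claim now follows from the theorem on cohomology and base change~\cite[III.12.11]{Ha}.
\end{proof}

Let $\Lambda=k$ if $k$ has characteristic zero, and let $\Lambda$ be the ring of Witt vectors of $k$ otherwise. By Cohen's structure theorem, every Artinian local ring with residue field $k$ admits the structure of a $\Lambda$-algebra, and we fix one. Since $\HH^2(X,T_X)=0$ and $-K_X$ is ample, $X$ has a projective miniversal deformation $\cX$ over
\[
B=\Lambda[\![t_1,\dots,t_m]\!],\qquad m=h^1(X,T_X).
\]
All line bundles lift to $\cX$, because $\HH^2(X,\cO_X)=0$. By Lemma~\ref{L:flat} and Nakayama's lemma we can write
\[
\cR=B[x]\big/\big(f_1(t,x),\dots,f_l(t,x)\big),
\]
where the $f_i$ are homogeneous and their images $\bar f_i\in k[x]$ generate $I$. These are the equations that appear in Theorem~\ref{T:all}.

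Let $\tau_j\in\Hom(I,R)_0$ send $\bar f_i$ to the image of $\partial f_i/\partial t_j$ in $R$. It describes the Cox ring of the first-order deformation of $X$ in the direction $t_j$, so $\kappa$ takes its class to the Kodaira--Spencer class of that deformation. The classes of $\tau_1,\dots,\tau_m$ thus form a basis of $T^1(R)_0$. By Theorem~\ref{T:T1} they generate $T^1(R)$.

\begin{proof}[Proof of Theorem~\ref{T:all}]
The $\phi_j$ are nilpotent, so $t_j\mapsto\phi_j(x)$ defines a homomorphism $B[x]\to A[x]$. Let $I_\phi$ be the ideal generated by the images of the $f_i$. Since $\cR$ is flat over $B$, every relation among the $\bar f_i$ lifts to a relation among the $f_i$ in $B[x]$. Its image in $A[x]$ is a relation among the $f_i(\phi(x),x)$ that lifts the given one. By the criterion of lifting relations, $R_\phi$ is flat over $A$.

Let $R_A$ be any flat deformation of $R$. We find $\phi$ by induction on the length of $A$. If $A\neq k$, choose a non-zero $\epsilon\in\fm_A$ with $\epsilon\fm_A=0$. By induction, $R_A/\epsilon R_A$ is isomorphic to $R_\phi/\epsilon R_\phi$ for some $\phi$. Lifting the images of the $x_i$, we can write $R_A=A[x]/J$, where $J$ and $I_\phi$ agree modulo $\epsilon$. Two flat liftings of one ideal differ by an element of the normal module~\cite[Theorem~6.2]{HaD}. So there is $h\in\Hom(I,R)$ such that $J$ is generated by the elements
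\[
f_i(\phi(x),x)+\epsilon h_i,
\]
where $h_i\in k[x]$ represents $h(\bar f_i)$. Since the $\tau_j$ generate $T^1(R)$, we have
\[
h=\psi_1\tau_1+\dots+\psi_m\tau_m+\theta|_I
\]
for some $\psi_j\in k[x]$ and some derivation $\theta$ of $k[x]$. By Taylor's formula, the automorphism $x_i\mapsto x_i+\epsilon\theta(x_i)$ of $A[x]$ carries $I_{\phi+\epsilon\psi}$ to $J$. Hence $R_A\cong R_{\phi+\epsilon\psi}$. The polynomials $\phi_j$ lift along any surjection of Artinian local rings, so there are no obstructions.

If $R_A$ carries the anticanonical grading, then all of these choices can be made homogeneous for that grading. Then $h$ has degree zero, and the $\psi_j$ lie in $R_{[0]}=k$. By induction the $\phi_j$ are constants, so they define a homomorphism $B\to A$. By Lemma~\ref{L:flat}, $R_\phi=\cR\otimes_BA$ is the Cox ring of $\cX\otimes_BA$.
\end{proof}

Theorem~\ref{T:T1} also shows that $R$ is not a hypersurface section of a larger graded ring, except in the trivial way.

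\begin{cor}\label{C:extend}
Let $\widetilde R$ be a non-negatively graded $k$-algebra, and let $y\in\widetilde R$ be a homogeneous non-zero-divisor of degree $e>0$. If $\widetilde R/(y)\cong R$ as graded algebras, for the anticanonical grading of $R$, then $\widetilde R\cong R[y]$.
\end{cor}

\begin{proof}
The algebra $\widetilde R$ is a graded quotient of $k[x,y]$ and is flat over $k[y]$. Suppose that its ideal has homogeneous generators of the form $\bar f_i+y^jh_i(x,y)$; this is true for $j=1$. By flatness, $\bar f_i\mapsto h_i(x,0)$ defines an element of $\Hom(I,R)_{[-je]}$. Since $T^1(R)_{[-je]}=0$, it comes from a derivation $\theta$ of $k[x]$ of degree $-je$. After the graded substitution $x_i\mapsto x_i-y^j\theta(x_i)$ and a change of generators of the ideal, we can replace $j$ by $j+1$. Once $je$ exceeds the degrees of all the $\bar f_i$, the $h_i$ are zero.
\end{proof}

\section{Derivations and isomorphisms}\label{S:der}

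From now on $d\leq4$. The next lemma fails for $d=5$, where $\mathfrak{gl}_5$ acts on the Cox ring.

\begin{lemma}\label{L:der}
We have $\Der_k(R)_{[0]}=\fs$, and $\Der_k(R)_{[j]}=0$ for $j<0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:embed}, $\Der_k(R)_D=\HH^0(X,\cE(D))$. For $D=0$ this space is $\fs$, since $\HH^0(X,T_X)=0$. Let $D\neq0$ satisfy $\deg D\leq0$, and suppose that $\theta$ is a non-zero section of $\cE(D)$. The class $D$ is not effective, so the image $v$ of $\theta$ in $\HH^0(X,T_X(D))$ is non-zero.

The conics on $X$ span $\Pic(X)\otimes\mathbb Q$. Their sum is fixed by the Weyl group, so it is a positive multiple of $-K_X$. If $D$ were non-negative on all conics, it would therefore vanish on all of them, and be zero. So there is a conic $Q$ with $D\cdot Q<0$. Let $b\colon X\to\bP^1$ be its conic bundle. The fibers of $b$ are reduced, so the differential $T_X\to\cO_X(2Q)$ is surjective away from finitely many points, and its kernel is the line bundle
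\[
T_b\cong\cO_X(-K_X-2Q).
\]
The class $2Q+D$ is negative on the nef class $Q$, so it is not effective. Hence $v$ is a section of $T_b(D)$. But
\[
\deg(-K_X-2Q+D)=d-4+\deg D\leq0,
\]
so $v$ trivializes $T_b(D)$. On a smooth fiber $F$ of $b$, the section $\theta$ then gives a lift of $T_F=T_b|_F$ to $\cE|_F$. Since $b$ has a section, this contradicts Lemma~\ref{L:connection}.
\end{proof}

\begin{prop}\label{P:torelli}
The torus $S$ is the identity component of the group scheme $G$ of automorphisms of $R$ that preserve the anticanonical grading. If $X'$ is a del Pezzo surface of degree at most four and $\Cox(X')\cong R$ as ungraded $k$-algebras, then $X'\cong X$.
\end{prop}

\begin{proof}
The group scheme $G$ is closed in ${\rm GL}(R_{[1]})$. It contains $S$, because the degrees $G_i$ generate $\Pic(X)$. Its Lie algebra is $\Der_k(R)_{[0]}=\fs$. Hence $G$ is smooth and $G^0=S$.

It follows that $S$ and its action on $R$ are determined by the anticanonical grading alone. The torus acts on $\det R_{[1]}$ by the character $\chi=G_1+\dots+G_n$. This class is fixed by the Weyl group, so it is a positive multiple of $-K_X$. Therefore
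\[
X\cong\Proj\bigoplus_{j\geq0}R_{j\chi}
\]
is determined by the anticanonically graded algebra $R$. Finally, by a theorem of Bell and Zhang~\cite{BZ}, two connected graded algebras that are finitely generated in degree one, and are isomorphic as ungraded algebras, are isomorphic as graded algebras.
\end{proof}

The same argument identifies the twisted forms of $R$ over an arbitrary field.

\begin{cor}\label{C:forms}
Let $k_0$ be a field with algebraic closure $k$, and let $\Gamma$ be a $\mathbb Z$-graded $k_0$-algebra such that $\Gamma\otimes_{k_0}k\cong R$ with its anticanonical grading. Then $\Gamma$ is the ring of functions on a universal torsor over a del Pezzo surface defined over $k_0$, and both are canonically determined by $\Gamma$.
\end{cor}

\begin{proof}
The identity component of the group scheme of graded automorphisms of $\Gamma$ is a $k_0$-torus $S_0$, by Proposition~\ref{P:torelli}. Its character $\chi$ is defined over $k_0$. So are the open set $\cT_0\subset\Spec\Gamma$ on which some element of $\Gamma_{j\chi}$, with $j>0$, is non-zero, and the morphism $\cT_0\to\Proj\bigoplus_j\Gamma_{j\chi}$. After extension of scalars to $k$, this morphism becomes the universal torsor $\cT\to X$.
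\end{proof}

\section{The Hilbert scheme}\label{S:hilb}

\subsection{Main result}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The last assertion is Proposition~\ref{P:torelli}. Put $r=9-d$, and let $\cU\subset(\bP^2)^r$ be the open set of configurations in general position. Blowing up gives a family of del Pezzo surfaces over $\cU$ that contains every surface of degree $d$. Its Kodaira--Spencer map is surjective at each point $(p_1,\dots,p_r)$, by the exact sequence
\[
\HH^0(\bP^2,T_{\bP^2})\to\bigoplus_{i=1}^rT_{p_i}\bP^2\to\HH^1(X,T_X)\to0 .
\]
By Lemma~\ref{L:flat}, the Cox rings of the fibers form a flat sheaf $\cR$ of graded algebras on $\cU$. Let $\cF\to\cU$ be the bundle of bases of the vector bundle $\cR_{[1]}$. This is a smooth irreducible variety, and $\Proj\cR$ defines a morphism
\[
\Phi\colon\cF\longrightarrow\Hilb(\bP^{n-1})
\]
whose image is the set in the statement.

Consider a closed point of $\cF$, with image $[V_X]$. The ring $R$ is normal of dimension at least two, so $R=\bigoplus_j\HH^0(V_X,\cO(j))$. The tangent space of the Hilbert scheme at $[V_X]$ is therefore $\Hom(I,R)_{[0]}$. By Theorem~\ref{T:T1} we have $T^1(R)_{[0]}=T^1(R)_0\cong\HH^1(X,T_X)$. Together with Lemma~\ref{L:der}, this turns~\eqref{E:T1} into the exact sequence
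\begin{equation}\label{E:tangent}
0\to\fs\to\mathfrak{gl}_n\to\Hom(I,R)_{[0]}\to\HH^1(X,T_X)\to0 .
\end{equation}
The differential of $\Phi$ maps the vectors tangent to the fiber of $\cF\to\cU$ onto the image of $\mathfrak{gl}_n$. Its composite with the map to $\HH^1(X,T_X)$ is the Kodaira--Spencer map. Hence the differential of $\Phi$ is surjective.

Near $[V_X]$, embed the Hilbert scheme as a closed subscheme of a smooth variety $H$ with the same tangent space at $[V_X]$. The induced morphism from $\cF$ to $H$ is smooth at our point, so it is injective on local rings. The ideal of the Hilbert scheme in $H$ pulls back to zero, and is therefore zero at $[V_X]$. Thus the Hilbert scheme is smooth at $[V_X]$, and $\Phi$ is a smooth morphism. In particular, the image of $\Phi$ is open and irreducible. By~\eqref{E:tangent}, its dimension is
\[
n^2-(10-d)+(10-2d)=n^2-d.\qedhere
\]
\end{proof}

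\subsection{Numerical data}
Let $E$ be an exceptional curve on $X$, and let $a\geq1$. Contracting $E$ gives a surface of degree $d+1$, so Theorem~\ref{T:T1} yields
\[
\dim T^1(R)_{aE}=8-2d.
\]
For $d\leq3$ this shows that $T^1(R)$ has infinite dimension. For $d=4$ it shows that every generator $x_E$ of $R$ kills $T^1(R)_0$, so $T^1(R)=T^1(R)_0$ has dimension two. Thus the Cox ring of a quartic del Pezzo surface has no first-order deformations, graded or not, beyond the two moduli of the surface. Table~\ref{Ta:data} lists the invariants in each degree.

\begin{table}[h]
\caption{Deformations of $R=\Cox(X)$ and of $V_X\subset\bP^{n-1}$}\label{Ta:data}
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$d$ & $n$ & $\dim V_X$ &
\begin{tabular}{c}Minimal generators\\ of $T^1(R)$\end{tabular} &
$\dim T^1(R)_{aE}$ &
\begin{tabular}{c}Dimension of the\\ Hilbert scheme\end{tabular}\\
\hline\hline
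$4$ & $16$ & $7$ & $2$ & $0$ & $252$\\
$3$ & $27$ & $8$ & $4$ & $2$ & $726$\\
$2$ & $56$ & $9$ & $6$ & $4$ & $3134$\\
$1$ & $242$ & $10$ & $8$ & $6$ & $58563$\\
\hline
\end{tabular}
\end{center}
\end{table}

\end{document}
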